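\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Continuous-variable quantum key distribution without a loss cutoff over noisy free-space channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free-space continuous-variable quantum key distribution (CVQKD) with Gaussian-modulated coherent states and a local local oscillator (LLO) has been demonstrated at 25 dB of attenuation. With conventional processing, however, a fixed excess noise drives the key rate to zero at finite loss. In this paper, we remove that cutoff by classical post-processing alone. The receiver announces a rotation that concentrates the energy of his heterodyne record in a few coordinates, which turns the link into a virtual channel independent of the transmittance $T$. We prove that the asymptotic key rate, secure against general attacks, is proportional to $T$ for every input-referred excess noise below 1.5 shot-noise units. This scaling is optimal, and no protocol tolerates 2 units. For the parameters of the 25 dB experiment, the conventional protocol yields no key at that loss once the noise reaches 0.075 units, whatever the modulation variance. At the reported noise level, a one-way version of our scheme gives 249 kbps at 25 dB, compared with the reported 76.366 kbps, and keeps the same rate per unit transmittance at every higher loss. Under fading, the guaranteed rate is set by the mean transmittance. All results are analytical.
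\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution lets two distant users, Alice and Bob, share a key that is hidden from an eavesdropper, Eve, whatever her computing power. CVQKD with coherent states and heterodyne detection \cite{Weedbrook} needs only coherent-communication hardware and rejects background light well, which suits it to atmospheric and satellite links. These links are very lossy, so the behavior of the key rate at small transmittance $T$ is decisive.

In fiber, CVQKD has reached 32.45 dB \cite{Zhang}. In free space, Liao \emph{et al.} \cite{Liao} operated a 1 GHz LLO system and reported asymptotic rates of 76.366 kbps at 25 dB and 403.896 kbps under turbulence with 21.5 dB average loss. Field tests over 7 km and 9.6 km followed \cite{Zhan}. In Ref.~\onlinecite{Liao} the input-referred excess noise $\xi$ stays near 0.03 shot-noise units (SNU) from 15 to 25 dB. Even so, the rate falls by a factor of 20 while $T$ falls by a factor of 10. This is the onset of a cutoff.

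Several ways of extending the range are known, and Table~\ref{tab1} compares them. A noiseless linear amplifier increases the tolerable loss \cite{Blandino}, even without limit \cite{Notarnicola}, but it is a non-Gaussian quantum device. Gaussian post-selection imitates it in software \cite{Fiurasek,Walk}, with a yield that is exponentially small in the gain. Entanglement distillation produces a key for all $\xi<2$, which is the entanglement-breaking limit \cite{Mele}, but it requires joint quantum operations. For coherent states with homodyne detection, the classic one-way thresholds are at most about 0.8 SNU (direct) and 0.39 SNU (reverse), and they shrink with loss \cite{NA}. Advantage distillation \cite{Maurer} gives a key from sufficiently entangled Gaussian states \cite{Navascues}, but that analysis does not control the rate at high loss. We know of no earlier coherent-state heterodyne protocol with a rate proportional to $T$ at fixed $\xi>0$.

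\begin{table*}
\caption{\label{tab1}Approaches to CVQKD at high loss. Here $\eta$ is the effective detection efficiency.}
\begin{ruledtabular}
\begin{tabular}{lllll}
Reference & Type & Added quantum hardware & Loss & Result\\ \hline
Ref.~\onlinecite{Zhang} & Fiber experiment & None & 32.45 dB & 6.214 bps\\
Ref.~\onlinecite{Liao} & Free-space experiment & None & 25 dB & 76.366 kbps at $\xi=0.029$\\
Refs.~\onlinecite{Fiurasek,Walk} & Theory & None & Extended & Yield exponentially small in the gain\\
Ref.~\onlinecite{Notarnicola} & Theory & Noiseless amplifier & Any & Positive rate at low noise\\
Ref.~\onlinecite{Mele} & Theory & Entanglement distillation & Any & Positive rate for $\xi<2$\\
This work, one-way & Theory & None & Any above 14 dB & $0.22\,\eta T$ bit per symbol at $\xi=0.03$\\
This work, two-way & Theory & None & Any above 0.5 dB & Rate proportional to $T$ for $\xi<3/2$\\
\end{tabular}
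\end{ruledtabular}
\end{table*}

In this paper, we construct such a protocol for the hardware of Ref.~\onlinecite{Liao}. Its first ingredient is energy concentration. Bob uses the random rotation of multidimensional reconciliation \cite{Multi}, but maps his data onto a vector that is almost entirely zero. This provides a gain $L$ with yield $1/L$. Repetition has been used in CVQKD to ease decoding \cite{LG}, and block codes are known to reduce Eve's information in BB84 \cite{SRS}. Here the block structure removes the loss dependence of Eve's information per detected photon. The second ingredient is a two-way code that uses the unkeyed quadrature to dephase Eve's state. Together they raise the tolerable noise at 25 dB and beyond by a factor of at least 20. Security against general attacks is proved with the Gaussian de Finetti theorem \cite{Leverrier}.

\section{Virtual Channel Model Using Energy Concentration}

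\subsection{Loss-limiting factors in the LLO system}

Entropies are in nats, $g(x)=(x+1)\ln(x+1)-x\ln x$, and $\CN(\mu,V)$ is the circular complex Gaussian law with mean $\mu$ and variance $V$. Alice sends $|\alpha\rangle$ with $\alpha\sim\CN(0,N)$, where $N=V_A/2$ and $V_A$ is the modulation variance. As in Ref.~\onlinecite{Liao}, Bob's detector has calibrated efficiency $\eta_e$ and electronic noise $\nu_{\rm el}$. After rescaling, it acts as a loss $\eta=\eta_e/(1+\nu_{\rm el})$ followed by ideal heterodyne detection. The honest link gives
\begin{equation}\label{model}
y=\sqrt t\,\alpha+z,\qquad z\sim\CN(0,1+n),
\end{equation}
with $t=\eta T$ and $n=t\xi/2$. We assume $\xi\le2$ and write
\begin{equation}
\sigma^2=1+n+tN,\qquad \lambda=\sqrt t\,N/\sigma^2 .
\end{equation}
The \emph{reference parameters} \cite{Liao} are $\eta=0.56/1.1$, $N=6.2$, reconciliation efficiency $\beta=0.96$, symbol rate $F_m=1$ GHz, and frame error rate ${\rm FER}=0.3$.

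Consider a channel with transmittance $T'$ that adds $n'$ noise photons. Given the input $\alpha$ and an ideal heterodyne outcome $b$, its environment is in the state
\begin{equation}\label{eve}
|\sqrt p\,\alpha\rangle\otimes|\sqrt q\,b^*\rangle,\quad
p=1-\frac{T'}{1+n'},\quad q=\frac{n'}{1+n'} .
\end{equation}
Appendix~\ref{appA} derives this and the following bound on the conventional rate $K_0=\beta I(\alpha;y)-I(y;E)$, which is the rate used in Ref.~\onlinecite{Liao}.

\begin{proposition}\label{cutoff}
For the reference values of $\eta$ and $\beta$, any loss of at least 25 dB, and every modulation variance,
\begin{equation}\label{conv}
K_0\le t\,\max\Big\{0,\ 0.328-0.49\,\xi\ln\frac{2}{T\xi}\Big\}.
\end{equation}
\end{proposition}

The logarithm comes from Eve's second mode. This mode is almost empty, and an almost empty mode carries about $\ln(1/n')$ nats per photon. The remedy is to make Bob's amplitudes larger, so that the same photons occupy fewer modes.

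Selecting symbols one at a time does this badly. The variable $|y|^2/\sigma^2$ is exponentially distributed, so its mean on an event of probability $P$ is at most $1+\ln(1/P)$. An energy gain $L$ therefore has yield $P\le e^{1-L}$, and keeping the logarithm bounded requires $L\propto1/T$.

\subsection{Virtual channel model}

Let $\bm\alpha,\bm y\in\mathbb C^m$ be the data of one block. Bob chooses any vector $\bm y'$ with $|\bm y'|=|\bm y|$. He announces a unitary $U$, drawn uniformly among those with $U\bm y=\bm y'$, and Alice computes $\bm\alpha'=U\bm\alpha$.

The honest state is invariant under joint passive rotations. Hence $U$ is independent of $\bm y'$, and Alice and Eve are left, up to a known rotation, in the state they would have had if Bob had measured $\bm y'$. Bob can thus choose his outcomes, subject only to the energy budget $|\bm y|^2\approx m\sigma^2$. Amplitudes with mean energy $L\sigma^2$ fill $m/L$ coordinates.

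The \emph{virtual channel} takes an input $v\in\mathbb C$ and gives Alice and Eve their joint state conditioned on $y=v$. Here Eve purifies the honest state of the entanglement-based scheme. A \emph{code} for this channel consists of three items:
\begin{itemize}
\item a joint law for a label $J$ in a finite set and an input $v$ that has a density and finite energy $\mathcal E=\mathbb E|v|^2$;
\item a rule by which Alice draws an announcement $F$ from a finite set, given her output $\alpha$;
\item a raw key symbol $Z$ that is a function of $(J,F)$.
\end{itemize}
The value of the code is
\begin{equation}\label{value}
r=H(Z|FE)-H(Z|F\alpha).
\end{equation}

We now remove the dependence on $T$. Give Eve the light lost in the detector, which can only lower $r$. Then Eq.~\eqref{eve} applies with $T'=t$, $n'=n$ and $b=y$. Given $y=v$, Alice's amplitude has law $\CN(\lambda v,N(1+n)/\sigma^2)$. Define
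\begin{equation}\label{scale}
\begin{split}
a&=\sqrt p\,\alpha,\qquad M=\frac{N(1+n-t)}{\sigma^2},\\
u&=v\sqrt{\frac{t}{(1+n)(1+n-t)}} .
\end{split}
\end{equation}
Then $a\sim\CN(Mu,M)$, and Eve's second amplitude is $\sqrt{(1+n-t)\xi/2}\,u^*$. Since $n\le t$, her state can be obtained by attenuation from the one in the normal form
\begin{equation}\label{normal}
\begin{split}
\text{Alice:}&\quad a\sim\CN(Mu,M),\\
\text{Eve:}&\quad |a\rangle\otimes|\sqrt{\xi/2}\,u^*\rangle .
\end{split}
\end{equation}
Equation~\eqref{normal} does not contain $T$. The loss enters only through the energy budget. With $\tau=\mathbb E|u|^2$,
\begin{equation}\label{budget}
\frac{\sigma^2}{\mathcal E}=\frac{t\,\sigma^2}{\tau(1+n)(1+n-t)}\ge\frac t\tau .
\end{equation}

\section{Post-processing scheme}

\subsection{Protocol layout}\label{protocol}

Fix a code and a ratio $\phi<\min\{1,\sigma^2/\mathcal E\}$. Set $k=\lfloor\phi m\rfloor$, and choose a small tolerance $0<\zeta<\sigma^2-\phi\mathcal E$.
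\begin{enumerate}
\item Bob draws $k$ independent pairs $(J_i,v_i)$. He aborts unless $\big||\bm y|^2/m-\sigma^2\big|\le\zeta$ and $|\bm y|^2\ge\zeta m+|\bm v|^2$.
\item He forms
\begin{equation}
\bm y'=(\sqrt{\zeta m},\,v_1,\dots,v_k,\,s,\,0,\dots,0),
\end{equation}
where $s\ge0$ makes $|\bm y'|=|\bm y|$, and announces $U$. The leading coordinate, numbered 0, is a test signal.
\item Alice computes $\bm\alpha'=U\bm\alpha$. She aborts unless $\big||\bm\alpha|^2/m-N\big|\le\zeta$ and $|\alpha'_0/\sqrt{\zeta m}-\lambda|\le\zeta$. She then draws $F_i$ from $\alpha'_i$ and announces it, for $i=1,\dots,k$.
\item Bob sends a syndrome of $Z_1\dots Z_k$ and a short verification hash. If verification succeeds, both parties apply two-universal hashing.
\end{enumerate}

We call a key rate per symbol \emph{achievable} if it can be approached arbitrarily closely by protocols with two properties as $m\to\infty$. The composable correctness and secrecy errors vanish uniformly over all attacks, and the abort probability vanishes on the honest link.

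\begin{theorem}\label{security}
For every code, the rate $\min\{1,\sigma^2/\mathcal E\}\,r$ is achievable. With imperfect reconciliation, $H(Z|F\alpha)$ in Eq.~\eqref{value} is replaced by the syndrome length per virtual symbol.
\end{theorem}

The proof is in Appendix~\ref{appB}. Taking $v\sim\CN(0,\sigma^2)$, fine quantization and no announcement recovers $K_0$, so the optimized scheme is never worse than the conventional one.

\subsection{Processing of modulation variance and fading}\label{fading}

The parameter $M$ can be lowered after the data are recorded, by an after-the-fact form of double modulation \cite{Ruppert14}. Alice splits $\alpha=\alpha_1+\alpha_2$ into independent Gaussians of variances $N_1$ and $N-N_1$. She announces $\alpha_2$, and Bob subtracts $\sqrt t\,\alpha_2$ from $y$. This is equivalent to sending $|\alpha_1\rangle$ and applying public displacements at both ends of the channel. The displacements can be counted as part of Eve's attack, so Theorem~\ref{security} applies with $N_1$ in place of $N$. By Eq.~\eqref{scale}, every value
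\begin{equation}\label{Mrange}
0<M\le\frac{N(1-t)}{1+tN}
\end{equation}
is available.

For a fading link, Bob sorts the symbols into transmittance bins \cite{Ruppert19}, using the symbol-by-symbol pilot estimate of Ref.~\onlinecite{Liao}. Suppose a symbol has transmittance $T$ and its bin has lower edge $T_j$. Bob replaces $y$ by
\begin{equation}
\sqrt{T_j/T}\,y+\sqrt{1-T_j/T}\,z',\qquad z'\sim\CN(0,1).
\end{equation}
This emulates a pure loss. Every symbol in the bin then obeys Eq.~\eqref{model} with transmittance $T_j$ and the same $\xi$, so no fading noise remains.

The pilot need not be trusted. It occupies a separate mode, so its reading and the emulated loss can be counted as part of the attack. Theorem~\ref{security} allows an arbitrary input state. It therefore applies to each bin conditioned on the pilot record, and the errors of the finitely many bins add.

Now assume that the honest link is ergodic, has a fixed $\xi$, and is tracked exactly by the pilot. If a rate $\kappa t$ is achievable at each transmittance that occurs, refining the bins gives the achievable rate
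\begin{equation}\label{mean}
K_{\rm fading}=\kappa\,\eta\,\mathbb E[T]
\end{equation}
for any fading distribution. Deep fades contribute in proportion to their transmittance and need not be discarded.

\section{Key rate results}

We first consider one-way processing.

\begin{theorem}\label{oneway}
Let $\tau>0$ and let $M$ satisfy Eq.~\eqref{Mrange}. Put $\Delta=M+(M^2-\xi/2)\tau$, and let $\nu$ be the larger root of
\begin{equation}\label{nu}
\nu^2+(1+\Delta)\nu=(M+1)\tau\xi/2 .
\end{equation}
Then the rate $\kappa\min\{t,\tau\}$ is achievable, where
\begin{equation}\label{kappa}
\kappa=\frac{\beta\ln(1+M\tau)+g(M)-g(\nu+\Delta)-g(\nu)}{\tau}.
\end{equation}
\end{theorem}

\begin{proof}
In Eq.~\eqref{normal}, take $u\sim\CN(0,\tau)$. Let $Z=J$ be a quantization of $u$, with no announcement. As the quantization is refined, $I(J;a)\to\ln(1+M\tau)$, while $I(J;E)\le I(u;E)$.

Given $u$, Eve holds a displaced thermal state and a coherent state, with total entropy $g(M)$. Her average state is Gaussian. Its photon numbers are $A=M+M^2\tau$ and $B=\tau\xi/2$, and its pair correlation satisfies $|\langle\hat e_1\hat e_2\rangle|^2=M^2\tau B$. The normal-mode occupations $\nu_\pm$ obey $\nu_+-\nu_-=A-B=\Delta$ and
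\[
(\nu_++\tfrac12)(\nu_-+\tfrac12)=(A+\tfrac12)(B+\tfrac12)-M^2\tau B .
\]
This is Eq.~\eqref{nu} for $\nu=\nu_-$. The value $\beta I(J;a)-I(J;E)$ therefore approaches at least $\kappa\tau$. Theorem~\ref{security} and Eq.~\eqref{budget} finish the proof.
\end{proof}

Table~\ref{tab2} evaluates Eq.~\eqref{kappa}. Following Ref.~\onlinecite{Liao}, we convert a rate $K$ to bits per second as $F_m(1-{\rm FER})K/\ln2$. For the reference parameters, Eq.~\eqref{Mrange} and $t\le\tau$ hold in every row at all losses above 14 dB.

\begin{table*}
\caption{\label{tab2}One-way rates for the reference parameters. Beyond 25 dB the rate remains proportional to $T$. The last column gives a loss from which Proposition~\ref{cutoff} excludes a conventional key for every $V_A$.}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$\xi$ & $M$ & $\tau$ & $\beta\ln(1+M\tau)$ & $g(\nu+\Delta)-g(M)$ & $g(\nu)$ & $\kappa$ & Rate at 25 dB & $K_0\le0$ from\\ \hline
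0.030 & 2.25 & 0.025 & 0.052536 & 0.045474 & 0.003222 & 0.1536 & 249 kbps & 79 dB\\
0.050 & 2 & 0.040 & 0.073883 & 0.062812 & 0.007557 & 0.0878 & 142 kbps & 43 dB\\
0.075 & 2 & 0.060 & 0.108796 & 0.092748 & 0.014948 & 0.0183 & 29 kbps & 25 dB\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The first row covers all three static measurements of Ref.~\onlinecite{Liao}. At 15, 20 and 25 dB it gives 2.49 Mbps, 789 kbps and 249 kbps. The reported rates are 1.524 Mbps, 341.058 kbps and 76.366 kbps. The virtual signal-to-noise ratio is $M\tau\approx0.056$ at every loss, so a single error-correcting code suffices. This value lies within the range, about 0.01 to 0.1, over which Ref.~\onlinecite{Liao} uses $\beta=0.96$.

At these three points the gain comes essentially from the lower modulation variance, and a retuned conventional protocol would be competitive. Concentration becomes decisive at higher loss or noise. At $\xi=0.03$ and 45 dB, the conventional rate with the reference variance is no longer positive (Appendix~\ref{appA}), whereas ours is 2.49 kbps. At $\xi=0.05$ and 45 dB, or $\xi=0.075$ and 25 dB, no variance gives a conventional key. Our rates there are 1.42 kbps and 29 kbps.

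For a turbulent link with $\mathbb E[T]=10^{-2.15}$, peak transmittance at most $-14$ dB and $\xi=0.03$, Eq.~\eqref{mean} gives 559 kbps. Reference~\onlinecite{Liao} reports 403.896 kbps at 21.5 dB average loss. This comparison assumes that the static noise level persists under turbulence.

One announcement by Alice raises the noise tolerance much further.

\begin{theorem}\label{twoway}
For every $\xi<3/2$ there is a constant $\kappa_2>0$, depending only on $\xi$, such that the rate $\kappa_2\,\eta T$ is achievable whenever $N(1-t)/(1+tN)\ge\sqrt3/2$.
\end{theorem}

For the reference parameters the last condition holds for all $T\le0.9$. The code and the proof are in Appendix~\ref{appC}. Bob encodes a sign in one quadrature and spreads his input widely in both. Alice keeps an output with a probability that depends smoothly on its distance from the two signal points. Neither party discloses an amplitude. Eve's most informative mode is then noisy in both quadratures, and her error exponent is close to that of a classical observer.

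Both features of Theorem~\ref{twoway} can be compared with fundamental limits. No protocol exceeds $-\ln(1-T)$ nats per symbol \cite{PLOB}, so the scaling with $T$ is optimal. No protocol works for $\xi\ge2$, where the channel breaks entanglement \cite{Mele}.

As an application, suppose that a fixed background of $n_b\ll1$ photons per mode is the only channel noise, so that $\xi=2n_b/T$. Theorem~\ref{twoway} gives a key for all $T>4n_b/3$. This is within 1.25 dB of the absolute limit $T=n_b$. At losses of 25 dB or more, Proposition~\ref{cutoff} shows that the conventional protocol stops at least 13 dB before ours.

\section{Conclusion}

In this paper, we have shown that the loss cutoff of Gaussian-modulated heterodyne CVQKD is a property of its usual post-processing. Energy concentration converts the link into a virtual channel that does not depend on the transmittance. The key rate is then proportional to $T$, or to its mean under fading, and is secure against general attacks. One-way processing gives $0.22\,\eta T$ bits per symbol at the noise level of Ref.~\onlinecite{Liao}. Two-way processing retains linear scaling for all excess noise below 1.5 SNU.

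These results have limitations. They are asymptotic and have not been tested experimentally. The parameter tests must resolve variance changes of order $t$, so the block length grows at least as $t^{-2}$. The proof uses a uniformly random rotation of the whole block, and we have not shown that a cheaper rotation suffices. The constant $\kappa_2$ from our construction is very small at high noise, so Theorem~\ref{twoway} establishes a threshold and a scaling law rather than a practical rate. Finally, the range $3/2\le\xi<2$ remains open. In qubit protocols, the limit of classical post-processing was recently shown to lie strictly below the entanglement limit \cite{Sun,Shi}, and a similar gap may exist here.

\section*{Data Availability Statement}

No data were generated. All new numerical values are evaluations of the displayed formulas.

\appendix

\section{Eve's state and the conventional rate}\label{appA}

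The channel $(T',n')$ is a pure loss of transmittance $T'/(1+n')$ followed by a quantum-limited amplifier of gain $1+n'$. The loss leaves $|\sqrt p\,\alpha\rangle$ in Eve's first mode $E_1$. The amplifier maps a coherent signal and a vacuum idler to a multiple of $\exp(\sqrt q\,\hat b^\dagger\hat e_2^\dagger)|\gamma\rangle|0\rangle$, for some amplitude $\gamma$. Projecting the signal on $\langle b|$ leaves the idler $E_2$ in $|\sqrt q\,b^*\rangle$. This proves Eq.~\eqref{eve}. All other purifications differ by an isometry.

To prove Proposition~\ref{cutoff}, keep the detector trusted. Thus $T'=T$, $n'=n_0=T\xi/2$, and $y=\sqrt\eta\,b+\sqrt{1-\eta}\,z'$ with $z'\sim\CN(0,1)$. Since $E_1$ is prepared from $\alpha$,
\begin{equation}
\begin{split}
I(y;E)&=I(y;E_1)+I(yE_1;E_2)-I(E_1;E_2)\\
&\ge I(y;E_1)+I(y;E_2)-I(\alpha;E_2)\\
&=g(pN)-g(w)+g(n_0)-g(n_1).
\end{split}
\end{equation}
Here $w=pN/(1+x)$, $x=tN/(1+n)$, and
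\begin{equation}
n_1=q\operatorname{Var}(b|y)=\frac{n_0(1-\eta)(1+n_0+TN)}{(1+n_0)(1+\eta n_0+\eta TN)} .
\end{equation}
We have $n_1\le n_0(1-\eta)/\eta\le n_0$, because $\eta\ge1/2$. We also have $n_1\le n_0(1-\eta)[1+(1-\eta)TN]$. Using $I(\alpha;y)=\ln(1+x)$ and $g'(s)=\ln(1+1/s)\ge2/(2s+1)$, we obtain
\begin{equation}\label{A3}
K_0\le\Big(\beta-\frac{2w}{2w+1}\Big)\ln(1+x)-(n_0-n_1)\ln\frac1{n_0}.
\end{equation}

If $w\ge12$, neither term is positive. Now let $w<12$ and $T\le10^{-2.5}$. Then $x/(1+x)\le12t/(1-T)$, which gives $N\le1.023\,w$ and $TN<0.039$. The function $w[0.96-2w/(2w+1)]$ has its maximum $0.32$ at $w=2$. Since $\ln(1+x)\le tN$, the first term is at most $0.328\,t$. Moreover $n_0-n_1\ge0.98\,\eta n_0$. This proves Eq.~\eqref{conv}.

For $N=6.2$, $\xi=0.03$ and $T\le10^{-4.5}$, the first term of Eq.~\eqref{A3} is below $0.215\,t$ and the subtracted term exceeds $0.218\,t$. Hence $K_0<0$ there.

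\section{Security against general attacks}\label{appB}

We prove Theorem~\ref{security}. On the honest link, the tests pass with probability tending to one, by the law of large numbers. Apart from this vanishing abort probability, the triples $(Z_i,F_i,\alpha'_i)$ are independent with the law defined by the code. Slepian--Wolf coding therefore succeeds with $k[H(Z|F\alpha)+o(1)]$ nats of syndrome. A verification hash of $\lceil\sqrt m\rceil$ bits ensures correctness under any attack.

For secrecy we use the entanglement-based picture. Alice heterodynes one half $A$ of a two-mode squeezed vacuum, and $\alpha$ is her conjugated outcome multiplied by $\sqrt{N/(N+1)}$. The state $\rho$ of $A^mB^mE$ is arbitrary. Output states are left unnormalized and restricted to runs that pass the tests.

\emph{Photon cutoff.} Bob's test on $|\bm y|^2$ is diagonal in his total photon number $j$. Given $j$, we have $\mathbb E\,e^{-|\bm y|^2}=2^{-m}(1-\eta/2)^j$, and therefore
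\[
\Pr(|\bm y|^2\le R)\le e^{R-\eta j/2}.
\]
Alice's outcome obeys the same bound with $\eta=1$, up to her scale factor. Let $\Pi$ project on at most $Cm$ photons in $A^mB^m$. For a large constant $C$, states orthogonal to $\Pi$ pass with probability at most $e^{-m}$. By the Cauchy--Schwarz inequality, replacing $\rho$ by $\Pi\rho\Pi$ changes the output by at most $2e^{-m/2}$ in trace norm.

\emph{Symmetry.} Suppose both data vectors were first rotated by a public Haar-random $U_0$. The product of Bob's unitary with $U_0$ would have the conditional law of the original $U$, independently of $U_0$. Security is therefore unaffected by this extra step.

Rotating the data is equivalent to applying the passive transformation $W_{U_0}$ that acts as $\overline{U_0}$ on $A^m$ and as $U_0$ on $B^m$. Hence we may assume that $\rho_{A^mB^m}$ is invariant under all $W_U$. We may also give Eve its canonical purification $\psi$, from which she can produce any other extension. This vector has norm at most one, contains at most $2Cm$ photons, and is invariant under $W_U\otimes\overline{W_U}$.

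For any invariant vector, the direction of $\bm y$ is uniform. The announced $U$ is then Haar distributed and independent of $\bm y'$ and the labels. Let Eve apply $\overline{W_U}$, which is reversible. By invariance, $\bm\alpha'$ and $E$ are left in the state conditioned on Bob's outcome being $\bm y'$. Thus $U$ decouples and can be dropped. Write $\Phi$ for the resulting completely positive map to the registers $Z^kF^kE$.

\emph{De Finetti reduction.} We use Theorem 1 of Ref.~\onlinecite{Leverrier}, for a photon cutoff proportional to $m$. It implies that, for large $m$, the projector onto invariant vectors with at most $2Cm$ photons is bounded above by
\begin{equation}\label{dF}
\int|\Lambda\rangle\langle\Lambda|^{\otimes m}\,d\mu(\Lambda).
\end{equation}
Here each $|\Lambda\rangle$ is a centered four-mode pure Gaussian state, $|\Lambda\rangle^{\otimes m}$ is invariant, and $\mu$ has total mass $O(m^4)$. (In that theorem, fix the bound on $\Lambda\Lambda^\dagger$ strictly between $C/(1+C)$ and 1. The error term then vanishes as $m\to\infty$.) Consequently $\Phi(\psi)\le\int\Phi(\Lambda)\,d\mu$, where $\Phi(\Lambda)$ is the output for $|\Lambda\rangle^{\otimes m}$.

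\emph{Gaussian inputs.} For $|\Lambda\rangle$, the pair $(\alpha,y)$ is circular Gaussian. Its variances $N_\Lambda$, $\sigma^2_\Lambda$ and its regression coefficient $\lambda_\Lambda$ determine the state of $AB$.

Suppose one of these parameters differs from its nominal value by more than $2\zeta$. Then the tests pass with probability at most $e^{-cm}$, where $c>0$ is independent of $\Lambda$. For the two variances this is the chi-square tail bound. Otherwise $N_\Lambda\le N+2\zeta$, and the claim follows because $\alpha'_0$ is Gaussian with mean $\lambda_\Lambda\sqrt{\zeta m}$ and variance at most $N_\Lambda$.

Suppose instead that all three parameters are within $2\zeta$. Given $\bm y'$, the state of Alice and Eve is a product over coordinates. Only the slack $s^2=|\bm y|^2-\zeta m-|\bm v|^2$ couples the $v_i$. The variable $|\bm y|^2$ is independent of all $(J_i,v_i)$, and its Gamma density is at most $1/\sigma_\Lambda^2\le1$. On passing runs, $0\le s^2\le R=(\sigma^2+\zeta)m$.

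The joint law on these runs is therefore at most $R$ times the law in which $s^2$ is independent and uniform on $[0,R]$. Dropping Alice's tests only enlarges the output, so
\begin{equation}\label{iid}
\Phi(\Lambda)\le R\,\rho_\Lambda^{\otimes k}\otimes\chi_\Lambda .
\end{equation}
Here $\rho_\Lambda$ is the state of $ZFE$ for one use of the code, and $\chi_\Lambda$ is a normalized state of Eve's other modes.

\emph{Continuity.} Gaussian states and their canonical purifications are trace-norm continuous in the covariance matrix. So is the measured joint state of $(\alpha,y,E)$. Using the code multiplies this state by the ratio of the density of $(J,v)$ to the density of $y$.

Restrict to the set on which $|v|$ and the code density are below a constant. There the ratio is bounded, and it is continuous in the three parameters uniformly over the set. The complement has arbitrarily small probability, independently of $\Lambda$. Hence $\rho_\Lambda$ is continuous, up to an isometry on $E$.

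Conditional entropy has a continuity bound that depends only on the alphabet size of $Z$ \cite{Winter}. For any $\delta>0$ and small enough $\zeta$, it follows that
\[
H(Z|FE)_\Lambda\ge H(Z|FE)-\delta
\]
for all $\Lambda$ covered by Eq.~\eqref{iid}.

\emph{Privacy amplification.} For a positive operator $X$ that is classical on $Z^k$, define
\[
\|X\|_h=\inf\{e^h\Tr\omega+\Tr D:\ X\le\mathbb I_{Z^k}\otimes\omega+D\},
\]
where $\omega,D\ge0$. This functional is monotone, sublinear, and at most $\Tr X$. It is therefore Lipschitz in trace norm, and sublinearity extends to integrals. By definition of the smooth min-entropy, $\|X\|_h\le e^{h-H_{\min}^\epsilon}+2\epsilon$.

The asymptotic equipartition theorem \cite{Furrer} states that
\[
H_{\min}^\epsilon(\rho_\Lambda^{\otimes k})\ge kH(Z|FE)_\Lambda-c'\sqrt{k\ln(2/\epsilon^2)}
\]
for $k\ge\frac85\log_2(2/\epsilon^2)$. It holds for infinite-dimensional $E$, and $c'$ can be taken to depend only on the alphabet size of $Z$. Choose $\epsilon=e^{-\sqrt m}$ and $h=k[H(Z|FE)-2\delta]$. Equations~\eqref{dF} and \eqref{iid} give
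\begin{equation}
\|\Phi(\psi)\|_h\le O(m^5)\,e^{-\sqrt m}+O(m^4)\,e^{-cm}\longrightarrow0 .
\end{equation}

Rejecting further runs at verification only reduces the operator. The syndrome and the verification hash lower $h$ by their length $\ell$. The output for $\psi$ is finite-dimensional, and there a bound $\|X\|_{h-\ell}<\epsilon'\le1$ implies $H_{\min}^{\sqrt{2\epsilon'}}\ge h-\ell$ \cite{Datta}. The leftover hashing lemma \cite{Tomamichel} then extracts $h-\ell-\sqrt m$ nats with vanishing secrecy error. Letting $\delta\to0$ and $\phi\to\min\{1,\sigma^2/\mathcal E\}$ proves the theorem.

\section{The two-way code}\label{appC}

We prove Theorem~\ref{twoway}. The comparison of Alice's error exponent with a quantum Chernoff exponent follows the approach to advantage distillation in Ref.~\onlinecite{Stasiuk}.

Choose $M>0$ with $\xi/2\le M^2<3/4$, which Eq.~\eqref{Mrange} allows, and put $b=Mu$. Enlarging Eve's second amplitude in Eq.~\eqref{normal}, we may assume that $a\sim\CN(b,M)$ and that Eve holds $|a\rangle\otimes|b^*\rangle$.

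Fix $V,\theta>0$. Bob draws a uniform sign $J$ and an input $b\sim\CN(J\theta,V)$. Alice outputs each guess $\hat J=\pm1$ with probability $\frac12\exp(-|a-\hat J\theta|^2/V)$, and otherwise rejects. She announces only whether she accepts. The key symbol is $J$ on acceptance and a constant otherwise.

\emph{Alice's error.} Put $s=(a+b)/\sqrt2$ and $d=(a-b)/\sqrt2$. The joint density of $(J,\hat J,s,d)$ is proportional to
\begin{equation}
\exp\Big[-\frac{2|d|^2}{M}-\frac{|s-\theta_+|^2+|d-\theta_-|^2}{V}\Big],
\end{equation}
where $\theta_\pm=(\hat J\pm J)\theta/\sqrt2$. Gaussian integration shows that $\hat J=J$ has probability $P_0=V/(4V+2M)$. It also shows that $\hat J=-J$ has probability $P_0e^{-c_A\theta^2}$, where
\begin{equation}
c_A=\frac4{2V+M}.
\end{equation}
For fixed $V$ and large $\theta$, Fano's inequality gives
\begin{equation}\label{HA}
H(Z|Fa)=O(\theta^2e^{-c_A\theta^2}).
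\end{equation}

\emph{Eve's state.} Condition on $\hat J=J$. Then $J$ is uniform, and $s\sim\CN(\sqrt2J\theta,V)$ and $d\sim\CN(0,MV/(2V+M))$ are independent. A balanced beam splitter turns Eve's modes into coherent states with amplitudes
\[
\operatorname{Re}s+i\operatorname{Im}d\quad\text{and}\quad\operatorname{Re}d+i\operatorname{Im}s .
\]
The second mode is independent of the first mode and of $J$. The first is Gaussian, with mean amplitude $\sqrt2J\theta$ and quadrature variances
\begin{equation}
X=1+2V,\qquad Y=1+\frac{2MV}{2V+M}
\end{equation}
in SNU. A squeezing operation turns Eve's two hypotheses into thermal states $\rho_\pm$. Their spectra are $\lambda_i=(1-\mu)\mu^i$, with $\mu=(\sqrt{XY}-1)/(\sqrt{XY}+1)$. Their relative displacement $\gamma$ satisfies $\gamma^2=8\theta^2\sqrt{Y/X}$.

The standard Gaussian overlap formula gives, for $0<\varsigma<1$,
\begin{equation}\label{overlap}
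\Tr\rho_+^\varsigma\rho_-^{1-\varsigma}=\exp\Big[-\gamma^2\frac{(1-\mu^\varsigma)(1-\mu^{1-\varsigma})}{1-\mu}\Big].
\end{equation}
At $\varsigma=1/2$ this equals $e^{-c_E\theta^2}$, where
\begin{equation}
c_E=\frac8{X+\sqrt{X^2-X/Y}} .
\end{equation}

\emph{Eve's error.} Let $|i_\pm\rangle$ be the eigenvectors of $\rho_\pm$. The Nussbaum--Szko\l a bound \cite{NS} states that Eve's minimum error probability satisfies
\[
P_E\ge\tfrac14\sum_{i,j}\min(\lambda_i,\lambda_j)\,|\langle i_+|j_-\rangle|^2 .
\]
Give $(i,j)$ the probability $e^{c_E\theta^2}\sqrt{\lambda_i\lambda_j}\,|\langle i_+|j_-\rangle|^2$, and let $G=\ln(\lambda_i/\lambda_j)$. Differentiating the logarithm of Eq.~\eqref{overlap} at $\varsigma=1/2$ shows that $G$ has mean zero and variance $2\gamma^2\sqrt\mu\,(\ln\mu)^2/(1-\mu)$. This variance is proportional to $\theta^2$. By Jensen's inequality,
\[
P_E\ge\tfrac14e^{-c_E\theta^2}\,\mathbb E\,e^{-|G|/2}\ge\tfrac14e^{-c_E\theta^2-C'\theta},
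\]
with $C'$ independent of $\theta$.

Telling Eve whether $\hat J=J$ can only lower her entropy. On that event her entropy is at least her min-entropy $-\ln(1-P_E)\ge P_E$. Therefore
\begin{equation}\label{HE}
H(Z|FE)\ge\tfrac14P_0\,e^{-c_E\theta^2-C'\theta}.
\end{equation}

\emph{Threshold.} By Eqs.~\eqref{HA} and \eqref{HE}, $r>0$ for large $\theta$ whenever $c_E<c_A$. This condition reads
\begin{equation}\label{cond}
\sqrt{X^2-X/Y}>X-2(1-M).
\end{equation}
As $V\to\infty$, we have $Y\to1+M$, and the left side equals $X-1/(2Y)+o(1)$. Equation~\eqref{cond} thus holds for large $V$ if $4(1-M)(1+M)>1$, that is, if $M^2<3/4$.

Fix such a $V$ and then $\theta$. Both depend only on $\xi$, and so do $r>0$ and $\tau=(\theta^2+V)/M^2$. Theorem~\ref{security} and Eq.~\eqref{budget} give the rate $\min\{1,t/\tau\}\,r\ge\kappa_2t$, with $\kappa_2=r/\max\{1,\tau\}$. This completes the proof.

In the opposite limit $V\to0$, the amplitudes are public up to sign and Eve's states are pure. The condition $c_E<c_A$ then becomes the squared-overlap criterion of Ref.~\onlinecite{Navascues} applied to our data, and it gives only $\xi<1/2$. Hiding the amplitudes triples this threshold.

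\end{document}
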